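# A short proof that simplicial critical groups are cokernels of reduced Laplacians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duval, Klivans and Martin proved that the $i$-th critical group of a simplicial complex is the cokernel of the Laplacian with the rows and columns of a torsion-free spanning tree deleted. We prove this in a few lines from the definitions. The step that earlier proofs handle by Smith normal form, or by dualizing exact sequences, is done by transposing one matrix identity. The same lines prove the generalization due to Kim and Perkinson.

## 1. The theorem and its history

Let $\Delta$ be a finite simplicial complex, with $j$-skeleton $\Delta_{(j)}$ and augmented integral chain complex $(C_j,\partial_j)$. Oriented faces serve as bases, so linear maps are integer matrices. Images, kernels and reduced homology are over $\mathbb Z$ unless stated otherwise. Fix $i$ and put

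$$Z_i=\ker\partial_i,\qquad L=\partial_{i+1}\partial_{i+1}^{\mathsf T},\qquad K_i(\Delta)=Z_i/\operatorname{im}L .$$

The Laplacian $L$ is symmetric, and its columns lie in $Z_i$ because $\partial_i\partial_{i+1}=0$. The group $K_i(\Delta)$ is the *$i$-th critical group* of $\Delta$.

Throughout, $\Upsilon$ is a subcomplex with $\Delta_{(i-1)}\subseteq\Upsilon\subseteq\Delta_{(i)}$, and $\Theta$ is the set of $i$-faces of $\Delta$ not in $\Upsilon$. Thus $C_i=C_i(\Upsilon)\oplus\mathbb Z^\Theta$. Let $P\colon C_i\to\mathbb Z^\Theta$ be the coordinate projection. The *reduced Laplacian*

$$\tilde L=PLP^{\mathsf T}$$

is the submatrix of $L$ with rows and columns indexed by $\Theta$.

The subcomplex $\Upsilon$ is an *$i$-dimensional spanning tree* if $\tilde H_i(\Upsilon)=0$ and $\tilde H_{i-1}(\Upsilon)$ is finite. (The definition in [1] also lists a face count, which is redundant and which we do not use.) The main theorem of [1] is the following.

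> **Theorem** (Duval–Klivans–Martin [1, Theorem 3.4]). Let $\Delta$ be pure of dimension $d$, with $\tilde H_j(\Delta;\mathbb Q)=0$ for all $j<d$, and let $i<d$. If $\Upsilon$ is an $i$-dimensional spanning tree with $\tilde H_{i-1}(\Upsilon)=0$, then $K_i(\Delta)\cong\mathbb Z^\Theta/\operatorname{im}\tilde L$.

Remark 3.5 of [1] suggests that the weaker condition $\tilde H_{i-1}(\Upsilon)=\tilde H_{i-1}(\Delta)$, called *torsion-minimality*, should suffice. Kim and Perkinson [2, Theorem 30] proved this for spanning forests of arbitrary complexes. Here $\Upsilon$ is a *spanning forest* if the boundaries of its $i$-faces form a basis of the rational column space of $\partial_i$. Theirs is the strongest version I know, and the proofs in [1] and in the appendix of [2] are the only earlier proofs I know.

**What is new.** The contribution is the proof in Section 2, which covers both versions. Its first step, that a cycle can be prescribed freely and uniquely off the tree, appears in both earlier proofs. Its second step replaces all their remaining work by one transposition. Section 3 compares the proofs, and Section 4 records two short by-products.

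## 2. The proof

We use only two properties of $\Upsilon$:

* **(A)** $Z_i\cap C_i(\Upsilon)=0$.
* **(B)** For each $x\in C_i$ there is $u\in C_i(\Upsilon)$ with $\partial_i u=\partial_i x$.

The hypotheses of [1] give both. Since $\Upsilon$ has no $(i+1)$-faces, (A) says exactly that $\tilde H_i(\Upsilon)=0$. Since $\Upsilon$ contains $\Delta_{(i-1)}$, each $\partial_i x$ is an $(i-1)$-cycle of $\Upsilon$, so $\tilde H_{i-1}(\Upsilon)=0$ implies (B).

**Theorem 1.** *Let $\Delta$ be any finite simplicial complex. If $\Upsilon$ satisfies (A) and (B), then $P$ induces an isomorphism*

$$K_i(\Delta)\;\xrightarrow{\ \sim\ }\;\mathbb Z^\Theta/\operatorname{im}\tilde L .$$

**Proof.** *Step 1: $P$ maps $Z_i$ isomorphically onto $\mathbb Z^\Theta$.* It is injective on $Z_i$ by (A). Given $x\in\mathbb Z^\Theta$, choose $u$ as in (B). Then $x-u\in Z_i$ and $P(x-u)=x$.

*Step 2: $P$ maps $\operatorname{im}L$ onto $\operatorname{im}\tilde L$.* Let $N$ be the integer matrix of the inverse map $\mathbb Z^\Theta\to Z_i\subseteq C_i$, so that $NPz=z$ for every $z\in Z_i$. The columns of $L$ lie in $Z_i$, so $L=NPL$. Transposing gives

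$$L=LP^{\mathsf T}N^{\mathsf T}. \tag{$*$}$$

Hence $\operatorname{im}L\subseteq\operatorname{im}(LP^{\mathsf T})\subseteq\operatorname{im}L$, and therefore

$$P(\operatorname{im}L)=\operatorname{im}(PLP^{\mathsf T})=\operatorname{im}\tilde L.\qquad\blacksquare$$

This completes the proof of the Duval–Klivans–Martin theorem.

Theorem 1 also contains the Kim–Perkinson version. A spanning forest satisfies (A) by definition. Moreover,

$$\tilde H_{i-1}(\Upsilon)=\ker\partial_{i-1}\big/\partial_iC_i(\Upsilon),\qquad \tilde H_{i-1}(\Delta)=\ker\partial_{i-1}\big/\partial_iC_i ,$$

so equality of these quotients is exactly (B). An abstract isomorphism between them is also enough, because a surjection between isomorphic finitely generated abelian groups is injective.

## 3. Comparison with the earlier proofs

The difficulty in the theorem is to show that the columns of $L$ indexed by $\Upsilon$ are *integer* combinations of the columns indexed by $\Theta$. The three proofs establish this as follows.

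**Duval, Klivans and Martin** [1] use six claims and the snake lemma. Claims 1 and 5 correspond to our verification of (B) and to Step 1. To obtain the integrality statement, they:

1. use a splitting of projective modules to show that the boundary map of $\Upsilon$ has free cokernel (Claim 2);
2. put that map in Smith normal form to show that the coboundary map of $\Upsilon$ is surjective (Claim 3);
3. extend each chain on $\Upsilon$ to a coboundary of $\Delta$, which $L$ annihilates (Claim 4).

They then check that a diagram of short exact sequences commutes (Claim 6). Claim 2 is where torsion-freeness is essential to their method.

**Kim and Perkinson** [2, Appendix] also begin with Step 1. They then:

1. use a commutative diagram and the snake lemma to reduce to the surjectivity of $\mathbb Z^\Theta\to C_i/\ker L$;
2. use the equality $\ker L=\ker\partial_{i+1}^{\mathsf T}$;
3. apply $\operatorname{Hom}(-,\mathbb Z)$ to identify this kernel with the dual of $\operatorname{coker}\partial_{i+1}$;
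4. split another exact sequence to get $\operatorname{coker}\partial_{i+1}\cong\tilde H_i(\Delta)\oplus C_i(\Upsilon)$, and trace dual basis vectors through these identifications.

**In Section 2**, the integrality statement is the identity $(*)$. The required integer coefficients are the entries of $N$, which Step 1 has already produced. Step 1 says that the $\Theta$-rows of $L$ generate all its rows over $\mathbb Z$, and symmetry says the same of the columns. None of the intermediate results listed above is used, and the proof cites no outside theorem.

For a connected graph with $i=0$ and sink $q$, we have $Nv=v-q$. Then $(*)$ is the familiar fact that the sink column of $L$ is minus the sum of the other columns. Our proof is thus the classical argument for graphs, written so that it makes no reference to dimension. The passage from $N$ to $N^{\mathsf T}$ is also the classical duality between fundamental cycles and fundamental cuts; see [4, Chapter 14] for graphs and [3] for cell complexes.

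**Example.** Let $\Delta$ be the boundary of the tetrahedron, let $i=1$, and let $\Upsilon$ have edges $12,13,14$. Then

$$
\begin{aligned}
N[23]&=[12]-[13]+[23],\\
N[24]&=[12]-[14]+[24],\\
N[34]&=[13]-[14]+[34].
\end{aligned}
$$

Reading off the coefficients of $[12]$ gives $N^{\mathsf T}[12]=[23]+[24]$. So $(*)$ asserts that $L[12]=L[23]+L[24]$. Indeed, both sides equal $\partial_2([123]+[124])$.

## 4. Two by-products

Nothing in this section is needed for Theorem 1. First, condition (B) cannot be weakened.

**Proposition 2.** *If $P$ induces a surjection $K_i(\Delta)\to\mathbb Z^\Theta/\operatorname{im}\tilde L$, then (B) holds.*

**Proof.** We always have $\operatorname{im}\tilde L\subseteq P(\operatorname{im}L)\subseteq P(Z_i)$. Surjectivity therefore gives $\mathbb Z^\Theta=P(Z_i)+\operatorname{im}\tilde L=P(Z_i)$. Given $x\in C_i$, choose $z\in Z_i$ with $Pz=Px$. Then $u=x-z$ lies in $C_i(\Upsilon)$, and $\partial_iu=\partial_ix$. $\blacksquare$

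Some complexes have spanning trees but none satisfying (B), as an example of Reiner shows [1, Remark 3.5]. However, the proof of Theorem 1 uses no special property of $\mathbb Z$. It holds word for word over any commutative ring over which (A) and (B) hold. Consequently, reduced Laplacians compute the critical group of *every* complex, one prime at a time.

**Proposition 3.** *For every finite simplicial complex $\Delta$, every $i$ and every prime $p$, there is an $i$-dimensional spanning forest $\Upsilon$ such that $K_i(\Delta)$ and $\mathbb Z^\Theta/\operatorname{im}\tilde L$ have the same rank and isomorphic $p$-primary torsion subgroups.*

**Proof.** Let $R=\mathbb Z_{(p)}$ be the ring of rationals with denominator prime to $p$. Tensoring with $R$ is exact, so it commutes with kernels, images and quotients.

The group $M=\operatorname{im}\partial_i$ is free, of rank $r$ say, and is generated by the boundaries of the $i$-faces. Choose $r$ faces whose boundaries form a basis of the $\mathbb F_p$-vector space $M/pM$. Let $\Upsilon$ consist of $\Delta_{(i-1)}$ and these faces.

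Expressed in a $\mathbb Z$-basis of $M$, the chosen boundaries form an $r\times r$ matrix with determinant prime to $p$. They are therefore an $R$-basis of $M\otimes R$, and in particular $\Upsilon$ is a spanning forest. Their linear independence is (A) over $R$, and the fact that they span is (B) over $R$. Theorem 1 over $R$ now gives

$$K_i(\Delta)\otimes R\;\cong\;(\mathbb Z^\Theta/\operatorname{im}\tilde L)\otimes R .$$

Comparing ranks and torsion submodules proves the assertion. $\blacksquare$

## References

Result numbers in [1] and [2] refer to the arXiv versions.

[1] A. M. Duval, C. J. Klivans and J. L. Martin, *Critical groups of simplicial complexes*, Ann. Comb. 17 (2013), 53–70. arXiv:1101.3981.

[2] J. Kim and D. Perkinson, *Simplicial dollar game*, Electron. J. Combin. 29(2) (2022), Paper P2.37. arXiv:1908.09350.

[3] A. M. Duval, C. J. Klivans and J. L. Martin, *Cuts and flows of cell complexes*, J. Algebraic Combin. 41 (2015), 969–999. arXiv:1206.6157.

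[4] C. Godsil and G. Royle, *Algebraic Graph Theory*, Graduate Texts in Mathematics 207, Springer, 2001.
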